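\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Aut}{\operatorname{Aut}}
\begin{document}
\begin{center}
{\LARGE The hopping expansion of 8-vertex models\\[1mm]
without the free fermion condition}
\vskip6mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the 8-vertex model with arbitrary complex, site-dependent
weights in a locally varying field. All terms of its hopping expansion
are expressed through single non-backtracking loops, without assuming
the free fermion condition. We prove that the expansion converges,
uniformly in the volume, on an explicit domain of weights. For
site-dependent weights this domain is optimal, and for free fermions it
extends up to the critical surface. As applications we obtain a disc of
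convergence for the strongly coupled Schwinger model, and upper and
lower bounds on the critical line of the Ising ferromagnet with diagonal
couplings which agree to first order in the diagonal coupling.
\end{abstract}

\section{Introduction}

A series for the free energy is most useful when one knows both its
terms and its range of convergence. For the planar Ising model both are
known. The terms are the signed loops of Kac and Ward \cite{KW,Sh},
whose formula has been extended to surfaces and to correlation functions
\cite{Ci,AW}. Norm bounds on the transition matrix give convergence up
to the critical point \cite{KLM,Lis}. Gattringer \cite{Ga} computed the
terms for 8-vertex models in a locally varying field, with convergence
when the hopping matrix has norm less than one.

These results rest on a Pfaffian. For the 8-vertex model this requires
the free fermion condition \cite{FW}, which is the vanishing of
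\begin{equation}
\Delta = w_1w_2+w_3w_4-w_5w_6-w_7w_8 .
\label{delta}
\end{equation}
For generic weights no Pfaffian formula is expected, since the partition
function is \#P-hard on planar graphs \cite{FCST}. Constructive
fermionic methods allow interactions and can reach the critical point,
but they need the interaction to be sufficiently weak
\cite{Ma,GGM,Chen}. Lee--Yang theorems for spin and vertex models
\cite{As,Ru,SF,WBGL} are not perturbative, but their hypothesis on a
single vertex fails for the Ising weights well before the critical point
(see Section 5).

In this article we remove the free fermion condition from both the loop
formula of \cite{Ga} and its convergence criterion. The formula acquires
a sum over pairs of visits of a loop to the same site. It converges for
all fields of modulus at most one whenever the weights at each site obey
\begin{equation}
|w_1|>|w_2| , \qquad
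|w_1|^2+|w_2|^2-\sum_{i=3}^8|w_i|^2 > 2|\Delta| ,
\label{domain}
\end{equation}
and we show that this domain cannot be enlarged.

The formula comes from the Grassmann representation \cite{Sa}, the
linked cluster theorem and a resummation over Euler tours. The main new
content is the domain (\ref{domain}). The strategy of excluding zeros
for a determinant and then passing to an interacting system by a
contraction of Asano type is not ours. It was used by Barvinok for
powers of principal minors \cite{Ba18}, and by Rayudu, Misawa, Zhao and
Takahashi for a class of fermionic Hamiltonians \cite{RMZT}. What we add
is a normal form for the vertex, based on a quadratic form of signature
$(2,6)$, which identifies exactly the weights that can be reached in
this way.

Section 2 defines the model and the quantity that governs convergence.
The loop formula is derived in Section 3. In Section 4 we locate the
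zeros of the partition function and state the final result. Section 5
compares it with earlier criteria and contains the applications.

\section{Definition of the general 8-vertex model}

Let $\Lambda$ be a finite subset of $\mathbb Z^2$ and $E$ the set of
nearest neighbor links with both ends in $\Lambda$, so that
$|E|\le2|\Lambda|$. Each site has four {\it legs} $1,2,3,4$, pointing
east, north, west and south. The eight tiles are the even sets of legs,
numbered as in \cite{Ga}:
\[
\begin{array}{c|cccccccc}
\text{tile} & 1&2&3&4&5&6&7&8\\ \hline
\text{occupied legs} & \emptyset&1234&24&13&23&14&12&34
\end{array}
\]
Tiles 3 and 4 are straight and tiles 5 to 8 are corners. A {\it contour}
is a set $C\subset E$ which meets every site an even number of times. It
determines a tile $i(x,C)$ at each site $x$. Given complex weights
$w(x)=(w_1(x),\dots,w_8(x))$ with $w_1(x)\ne0$ and a complex field $B_e$
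on the links, we set
\begin{equation}
Z(B)=\sum_C\ \prod_{x\in\Lambda}w_{i(x,C)}(x)\prod_{e\in C}B_e .
\label{Z}
\end{equation}
The case treated in \cite{Ga} is that of constant weights with
$\Delta=0$. The Ising model with both diagonal couplings and the
strongly coupled Schwinger model have the form (\ref{Z}) with
$\Delta\neq0$.

For a weight vector $w$ define
\[
N=|w_1|^2+|w_2|^2-\sum_{i=3}^8|w_i|^2 ,\qquad
\Sigma=\sum_{i=3}^8|w_i|^2+2|\Delta| .
\]
Since $\sum_{i\ge3}|w_i|^2\ge2|\Delta-w_1w_2|$, we have
$\Sigma\ge2|w_1w_2|$. We may therefore put
\begin{equation}
\rho_\pm=\frac{\sqrt{\Sigma+2|w_1w_2|}\pm\sqrt{\Sigma-2|w_1w_2|}}
{2|w_1|} ,\qquad \rho(w)=\rho_+ .
\label{rho}
\end{equation}
These numbers satisfy
\begin{equation}
\rho_+^2+\rho_-^2=\frac{\Sigma}{|w_1|^2},\qquad
\rho_+\rho_-=\frac{|w_2|}{|w_1|},\qquad
N-2|\Delta|=|w_1|^2(1-\rho_+^2)(1-\rho_-^2).
\label{rhoid}
\end{equation}
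Hence (\ref{domain}) is equivalent to $\rho(w)<1$. We call this open set
$\DD$, and we write $\DD_0$ for its part with $\Delta=0$. For real
weights the inequality $N>2|\Delta|$ amounts to the pair
\begin{equation}
\begin{split}
(w_1-w_2)^2&>(w_3+w_4)^2+(w_5-w_6)^2+(w_7-w_8)^2 ,\\
(w_1+w_2)^2&>(w_3-w_4)^2+(w_5+w_6)^2+(w_7+w_8)^2 .
\end{split}
\label{real}
\end{equation}

Rotations and reflections of the tiles leave $\Delta$ and $\rho$
unchanged. Giving each occupied leg a factor $\sqrt r$, with $r>0$,
replaces $w$ by
\[
w^{[r]}=(w_1,\,r^2w_2,\,rw_3,\dots,rw_8),\qquad
\rho(w^{[r]})=r\rho(w).
\]
Such factors can be moved between a site and its links without changing
$Z$. The expansion will be controlled by the invariant combination
\begin{equation}
q=\max_{e=\{x,y\}\in E}\ |B_e|\sqrt{\rho(w(x))\,\rho(w(y))} .
\label{q}
\end{equation}

\section{Grassmann representation and hopping expansion}

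We attach a Grassmann variable $\theta_a(x)$ to each leg. Let $G$ be the
antisymmetric matrix on the legs with
\[
G_{(x,1),(x+\hat1,3)}=B_{\{x,x+\hat1\}},\qquad
G_{(x,2),(x+\hat2,4)}=B_{\{x,x+\hat2\}}
\]
for the links in $E$, and with no other independent entries. Each row
has at most one nonzero entry, so $\|G\|=\max_e|B_e|$. The Gaussian
expectation is defined by Wick's rule,
$\langle\theta_{j_1}\cdots\theta_{j_{2m}}\rangle=\Pf(G_{j_rj_s})$.

We first determine the signs. A {\it based loop} of length $n$ is a
closed walk in $\Lambda$ which never reverses its last step, also at the
base point. It consists of $n$ {\it visits}, where $n$ is even. The
$k$-th visit enters a site through a leg $a_k$ and leaves through a leg
$b_k\ne a_k$, so it has one of the tiles 3 to 8. We write $B(l)$ for the
product of the fields along the loop $l$ and $r(l)$ for the rotation
number of its tangent. Then, with sites suppressed,
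\begin{equation}
\prod_{k=1}^n\sgn(b_k-a_k)\,G_{b_k,a_{k+1}}=(-1)^{r(l)}B(l).
\label{sign}
\end{equation}
To see this, note that $G_{b_{k-1},a_k}$ carries a minus sign exactly
when $a_k\in\{1,2\}$. Combine this sign with $\sgn(b_k-a_k)$. The result
is $+1$ for $(a_k,b_k)=(3,4)$ or $(2,1)$, and $-1$ in the other ten
cases. The two exceptions are the turns from east to south and from
south to east. They are the turns at which the tangent passes through
the south-east direction, so their number has the parity of $r(l)$.
As $n$ is even, (\ref{sign}) follows.

Now represent each visit by the product of its two variables in
increasing order, and contract $b_k$ with $a_{k+1}$ for all $k$. Moving
$\theta_{a_1}$ to the right end gives one more minus sign. We obtain the
{\it sign rule}: this Wick pairing has the value
\begin{equation}
(-1)^{s(l)}B(l),\qquad\text{where}\quad(-1)^{s(l)}:=-(-1)^{r(l)} .
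\label{signrule}
\end{equation}
By Whitney's theorem \cite{Wh}, $s(l)$ is, modulo 2, the number of
self-intersections of a generic curve following $l$. In particular a
simple closed curve has $r=\pm1$ and sign $+1$.

Let $A(x)$ be the antisymmetric $4\times4$ matrix whose entry $A_{ab}$,
for $a<b$, is the weight of the tile $\{a,b\}$ divided by $w_1$. Put
\[
V(x)=\sum_{a<b}A_{ab}\,\theta_a\theta_b
+\frac{\Delta}{w_1^2}\,\theta_1\theta_2\theta_3\theta_4 ,
\]
with all quantities taken at $x$. Since
$w_1^2\Pf A=w_7w_8-w_3w_4+w_5w_6$, the element $w_1e^{V(x)}$ is the sum
of the eight ordered monomials, each with the weight of its tile.
Therefore
\begin{equation}
Z(B)=\prod_xw_1(x)\ \Big\langle\exp\sum_xV(x)\Big\rangle .
\label{grass}
\end{equation}
Indeed, a choice of one monomial per site contributes only if it forms a
contour, and then it has a single Wick pairing. Writing tile 2 as
$(\theta_1\theta_2)(\theta_3\theta_4)$ splits the contour into simple
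closed curves, and each has sign $+1$ by (\ref{signrule}).

We next expand the exponential in (\ref{grass}) and apply Wick's rule to
each term. A {\it diagram} has vertices with two or four legs. Each
vertex is labelled by a site and by a term of $V(x)$, and several
vertices may have the same label. Its lines match all legs in pairs
along links. A diagram with $n$ lines has degree $n$ in $B$ and at most
$n$ vertices, so there are finitely many of each degree. All vertices
are even in $\theta$, and hence the value of a diagram is the product of
the values of its components. The exponential formula gives, as formal
power series in $B$,
\begin{equation}
\log\frac{Z(B)}{\prod_xw_1(x)}=\sum_{n\ge1}F_n ,\qquad
F_n=\sum_\Gamma\frac{\val\Gamma}{|\Aut\Gamma|} .
\label{linked}
\end{equation}
Here $\Gamma$ runs over the isomorphism classes of connected diagrams
with $n$ lines. Isomorphisms preserve the labels of vertices and legs.

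It remains to convert the diagrams into loops. A quartic vertex can be
resolved into two visits in three ways,
\begin{equation}
\theta_1\theta_2\theta_3\theta_4
=(\theta_1\theta_2)(\theta_3\theta_4)
=(\theta_1\theta_4)(\theta_2\theta_3)
=-(\theta_1\theta_3)(\theta_2\theta_4).
\label{resolve}
\end{equation}
A {\it tour} of $\Gamma$ is a resolution of all quartic vertices which
leaves a single loop. The number $\tau$ of tours is positive by Euler's
theorem, because $\Gamma$ is connected and has even degrees.

Conversely, let $l$ be a based loop. A {\it chord} of $l$ is a pair of
visits to the same site which together use all four legs. We give it the
sign $\epsilon=-1$ if the visits are straight and $\epsilon=+1$ if they
are corners. For a set $D$ of pairwise disjoint chords, gluing the two
visits of each chord produces a connected diagram. Let $\tau(D)$ be its
number of tours. This number depends only on the order in which the ends
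of the chords occur along $l$. It equals 1 for no chord and 2 for one
chord. For two chords it equals 6 if their ends alternate and 4
otherwise. Define
\begin{equation}
W(l)=\sum_D\frac1{\tau(D)}\
\prod_{\text{chords in }D}\frac{\epsilon\,\Delta(x)}{w_1(x)^2}\
\prod_{\text{other visits}}\frac{w_i(x)}{w_1(x)} ,
\label{W}
\end{equation}
where $x$ is the site of the chord or visit, $i$ is the tile of the
visit, and the sum includes $D=\emptyset$.

A connected diagram $\Gamma$ with $n$ lines has $2n\tau$ pairs
consisting of a tour and a directed line. The group $\Aut\Gamma$ acts
freely on these pairs. For if an automorphism fixes a directed line, it
fixes a vertex, hence its labelled legs and its neighbors, and hence all
of $\Gamma$. Reading the tour from the directed line identifies the
orbits with the pairs $(l,D)$ which glue to $\Gamma$. There are thus
$2n\tau/|\Aut\Gamma|$ such pairs $(l,D)$. For each of them,
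(\ref{signrule}) and (\ref{resolve}) show that $\val\Gamma$ equals
$(-1)^{s(l)}B(l)$ times the two products in (\ref{W}). It follows that
\begin{equation}
F_n=\frac1{2n}\sum_{l\ \text{based},\ |l|=n}(-1)^{s(l)}B(l)W(l)
=\sum_{l\in\mathcal L_n}\frac{(-1)^{s(l)}}{I(l)}\,B(l)\,W(l).
\label{Fn}
\end{equation}
In the last sum $\mathcal L_n$ is the set of loops of length $n$ without
base point and orientation, and $I(l)$ is the largest integer such that
$l$ is an $I(l)$-fold repetition of a loop. Each element of
$\mathcal L_n$ has $2n/I(l)$ based versions, since a non-backtracking
loop is never a cyclic shift of its reverse.

As an illustration take two plaquettes which touch at a site $x$, one to
the north-east and one to the south-west. Their eight links are covered
once by a figure eight, by a loop with two corners at $x$, or by two
separate loops. In $\exp\sum F_n$ the factors at $x$ add up to
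\[
\frac1{w_1^2}\Big[-\Big(w_3w_4-\frac\Delta2\Big)
+\Big(w_5w_6+\frac\Delta2\Big)+w_7w_8\Big]=\frac{w_2}{w_1},
\]
in agreement with (\ref{Z}).

\section{Locating the zeros and final result}

A long loop can have very many chord sets, and we do not estimate
(\ref{Fn}) term by term. We show instead that $Z$ has no zeros. The
argument has three steps, and a fourth shows that the outcome is
optimal.

The first step is the {\it free case}, which follows the norm arguments
of \cite{Ga,KLM,Lis}. Let $w(x)\in\DD_0$ for all $x$, and let
$|B_e|\le1$. The singular values of the antisymmetric matrix $A(x)$ come
in pairs $s_1,s_1,s_2,s_2$. They obey $s_1^2+s_2^2=\Sigma/|w_1|^2$ and
$s_1s_2=|\Pf A|=|w_2/w_1|$. Comparison with (\ref{rhoid}) gives
$\|A(x)\|=\rho(w(x))<1$. Let $A$ be the direct sum of the $A(x)$. Only
$D=\emptyset$ contributes to (\ref{W}), so (\ref{sign}) and (\ref{Fn})
give
\[
F_n=-\frac1{2n}\Tr(AG)^n .
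\]
Since $\|AG\|<1$, the series $\sum F_nt^n$ converges in a disc of radius
greater than one. Its exponential is $Z(tB)/\prod_xw_1(x)$, and
therefore $Z(B)\ne0$.

The second step is the {\it one-site rule}:
\begin{equation}
\text{\it A linear form $\phi$ on $\mathbb C^8$ with no zero in $\DD_0$
has no zero in $\DD$.}
\label{onesite}
\end{equation}
For the proof we use coordinates $\zeta\in\mathbb C^8$ defined by
\[
w_{1,2}=\frac{\zeta_1\pm i\zeta_2}{\sqrt2},\quad
w_{3,4}=\frac{\pm\zeta_3+i\zeta_4}{\sqrt2},\quad
w_{5,6}=\frac{\zeta_5\pm i\zeta_6}{\sqrt2},\quad
w_{7,8}=\frac{\zeta_7\pm i\zeta_8}{\sqrt2},
\]
and the bilinear form
$(\zeta,\zeta')=\zeta_1\zeta_1'+\zeta_2\zeta_2'
-\sum_{j\ge3}\zeta_j\zeta_j'$. In these coordinates
\[
2\Delta=(\zeta,\zeta),\qquad N=(\zeta,\bar\zeta).
\]
The inequality $N>2|\Delta|$ says that
$|w_1|^2+|w_2|^2>\Sigma$, and since $\Sigma\ge2|w_1w_2|$ it forces
$|w_1|\ne|w_2|$. A path which starts in $\DD$ and satisfies
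$N>2|\Delta|$ throughout therefore stays in $\DD$.

Let $\zeta\in\DD$. After multiplication by a phase we may assume
$\Delta\ge0$. Write $\zeta=u+iv$ with $u,v$ real. Then
\begin{equation}
(u,v)=0,\qquad (u,u)=\tfrac12N+\Delta,\qquad (v,v)=\tfrac12N-\Delta .
\label{uv}
\end{equation}
Thus $(u,u)\ge(v,v)>0$. Let $\xi_1,\xi_2$ be the positive multiples of
$u,v$ with square $1$. The form has signature $(2,6)$ on real vectors,
so there is a real $\xi_3$ orthogonal to both with $(\xi_3,\xi_3)=-1$.
Put $f=\xi_1+i\xi_2$, so that $(f,f)=0$ and $(f,\bar f)=2$. Then $\zeta$
is a positive multiple of
\[
f+\lambda\bar f\qquad\text{for some }0\le\lambda<1 .
\]
For $0\le t\le\lambda$ the vector $f+t\bar f$ has
$N-2|\Delta|=2(1-t)^2>0$. Hence $f\in\DD$. Consider next
\[
g(z)=f+2z\,\xi_3+z^2\bar f .
\]
We have $(g,g)=4z^2-4z^2=0$ and $(g,\bar g)=2(1-|z|^2)^2$. As $g(0)=f$,
it follows that $g(z)\in\DD_0$ for all $|z|<1$. The polynomial
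\[
\phi(g(z))=\phi(f)+2z\,\phi(\xi_3)+z^2\phi(\bar f)
\]
thus has no zero in the open unit disc. So $\phi(f)\ne0$, and
$|\phi(\bar f)|\le|\phi(f)|$: either $\phi(\bar f)=0$, or
$\phi(f)/\phi(\bar f)$ is the product of the two roots. This is the
estimate behind the Asano contraction \cite{As,Ru}. We conclude that
$\phi(f+\lambda\bar f)\neq0$, which proves (\ref{onesite}).

The third step is the {\it passage to the lattice}. The partition
function is linear in the weight vector of each site. Starting from the
free case, we apply (\ref{onesite}) to one site after another. At each
stage the sites already treated range over $\DD$ and the remaining ones
over $\DD_0$. This shows that $Z(B)\ne0$ whenever all $w(x)\in\DD$ and
all $|B_e|\le1$.

If we only know that $q<1$, we choose numbers $r_x>\rho(w(x))$ with
$|B_{\{x,y\}}|\sqrt{r_xr_y}<1$ on all links. Replacing $w(x)$ by
$w(x)^{[1/r_x]}$ and $B_{\{x,y\}}$ by $B_{\{x,y\}}\sqrt{r_xr_y}$ leaves
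$Z$ unchanged, so again $Z(B)\ne0$. For any $q$, the zeros $t_j$ of the
polynomial $Z(tB)$ therefore satisfy $q|t_j|\ge1$. There are at most
$|E|$ of them, and the usual factorization argument \cite{Ba16} gives
\begin{equation}
F_n=-\frac1n\sum_jt_j^{-n},\qquad |F_n|\le\frac{|E|\,q^n}{n} .
\label{bound}
\end{equation}

The fourth step is the {\it converse}. Let $\rho=\rho(w)>1$. The vector
$\omega=w^{[1/\rho]}$ has $N=2|\Delta|$ by (\ref{rhoid}). Choose its
phase as before and let $\zeta=u+iv$ be its coordinates. Now (\ref{uv})
gives $(u,v)=(v,v)=0$. There is a real vector $\xi\ne0$ with
$(\xi,\xi)=(\zeta,\xi)=0$. If $v\ne0$ we take $\xi=v$. Otherwise we take
a vector orthogonal to $u$ in the null plane
$\{(a,b,a,b,0,0,0,0)\}$. The weights $y$ with coordinates $\xi$ have
$\Delta=N=0$ and $|y_1|=|y_2|\ne0$. The same holds for
\[
y'=(y_2,y_1,y_4,y_3,-y_6,-y_5,-y_8,-y_7),
\]
so $\rho(y')=1$ by (\ref{rhoid}). The relation $(\zeta,\xi)=0$ becomes
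$\sum_i\omega_iy_i'=0$.

We realize this sum on the rectangle
$\{-1,\dots,3\}\times\{-1,\dots,2\}$. Place $w$ at $(0,0)$, and place
the left-right mirror image of $(y')^{[1/\sqrt\rho]}$ at $(2,0)$. Join
each leg of the first site to the mirror leg of the second by disjoint
paths. The four paths run through $(1,0)$, along the row of height $1$,
along the row of height $-1$, and around the outside along the row of
height $2$. A site inside a path gets $w_1=1$, a weight in $(0,1)$ for
the tile which follows the path, and zero for the other tiles. We choose
these weights to have product $\rho^{-1/4}$ along each path. The two
unused sites allow only tile 1. All sites except the origin then have
weights in $\DD_0$. Each path is either empty or fully occupied, and at
$B=1$ we find $Z=\sum_i\omega_iy_i'=0$.

Together with (\ref{linked}) and (\ref{Fn}), this proves our final
result.

\medskip\noindent
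{\bf Theorem.} {\it Let the weights $w(x)$ be arbitrary complex vectors
with $w_1(x)\neq0$.

\smallskip\noindent
(i) With $W(l)$ given by (\ref{W}), the identity
\begin{equation}
Z(B)=\prod_{x\in\Lambda}w_1(x)\ \exp\Bigg(\sum_{n=1}^\infty\
\sum_{l\in\mathcal L_n}\frac{(-1)^{s(l)}}{I(l)}\,B(l)\,W(l)\Bigg)
\label{final}
\end{equation}
holds as a formal power series in $B$.

\smallskip\noindent
(ii) If $q<1$, then $Z(B)\ne0$ and the sum over $n$ converges. Its
$n$-th term has modulus at most $2|\Lambda|q^n/n$. This applies in
particular if (\ref{domain}) holds at every site and $|B_e|\le1$.

\smallskip\noindent
(iii) If $\rho(w)>1$, there is a model on a $5\times4$ rectangle with
weights $w$ at one site, weights in $\DD_0$ at all other sites and
$B=1$, for which $Z=0$.}

\medskip
It follows that $\DD$ is the largest open set containing $\DD_0$ from
which the weights can be chosen site by site without producing a zero at
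$B=1$. An open set not contained in $\DD$ contains a point with
$\rho>1$, and (iii) applies to that point.

The statement $Z\ne0$ for $q<1$ extends to every plane graph with
degrees at most four. Complete missing legs by pendant edges with $B=0$.
The graph can then be drawn in $\mathbb Z^2$, with the same cyclic
orders and with edges as disjoint paths \cite{Ta}. A site inside a path
has weight 1 for the empty tile and for the tile along the path, so it
has $\rho=1$. If an edge $\{x,y\}$ is cut into $k$ pieces by sites with
$\rho=1$, give each piece the same $k$-th root of
$B_{\{x,y\}}\sqrt{r_xr_y}$, with $r_x$ as in the third step. Then divide
the first piece by $\sqrt{r_x}$ and the last by $\sqrt{r_y}$. This keeps
the product of the fields and the condition $q<1$.

\section{Discussion of the result}

For constant weights with $\Delta=0$, equation (\ref{final}) is the
formula of \cite{Ga}, with the sign of the prefactor fixed by the value
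at $B=0$. The hopping matrix of \cite{Ga} equals $AG$ up to signs, and
its criterion $\|AG\|<1$ is also contained in the theorem. Let $\beta_x$
be the diagonal matrix of the $|B_e|$ on the legs of $x$, so that
$\|AG\|=\max_x\|A(x)\beta_x\|$. Absorbing $\sqrt{|B_e|}$ into the legs
gives free fermion weights with
$\rho=\|\beta^{1/2}A\beta^{1/2}\|$. The square of this norm is the
spectral radius of $\beta A^\dagger\beta A$, which is at most
$\|A\beta\|^2$ by antisymmetry.

For positive constant weights with $w_5=w_6$, $w_7=w_8$ and
$\Delta\ge0$, (\ref{real}) shows that $w\in\DD$ exactly when
$w_1>w_2+w_3+w_4$. At $\Delta=0$ the boundary of this region is the
critical surface of Fan and Wu \cite{FW}. For a single constant weight
vector with $\Delta\neq0$ the true radius of convergence may exceed
$1/\rho$, since part (iii) concerns site-dependent weights. We also
stress that the loops in (\ref{final}) are summed in order of length.
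Absolute convergence loop by loop is not claimed.

The Lee--Yang criterion of \cite{As,SF,WBGL} asks the generating
polynomial of a vertex, in commuting variables, to have no zero in the
unit polydisc. For the Ising weights $(1,t^2,t,\dots,t)$ its diagonal is
$1+6tz^2+t^2z^4$, so the criterion fails for $t>3-2\sqrt2$. Condition
(\ref{domain}) holds up to the critical value $\sqrt2-1$. On the other
hand that criterion can treat models with $w_1=w_2$, which never lie in
$\DD$.

\medskip
Our first application is the Schwinger model with Wilson fermions at
infinite coupling. Salmhofer \cite{Sal} showed that it is the 8-vertex
model with $w_1=(2\kappa)^{-2}$, $w_2=0$, $w_3=w_4=1$ and corner weights
$1/2$. The radius of convergence in the hopping parameter $\kappa$ was
investigated on finite lattices in \cite{KMT}. Here $\Delta=1/2$,
$\Sigma=4$ and $\rho=8|\kappa|^2$. With open boundary conditions the
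expansion of the free energy per site thus converges uniformly in the
volume for every complex $\kappa$ with
\[
|\kappa|<1/\sqrt8=0.353\ldots
\]
Published estimates put the critical point at $0.38$ to $0.39$
\cite{KMT,Sch}.

\medskip
Our second application concerns phase diagrams and needs a {\it locality
estimate}. Let two fields $B,B'$ both have (\ref{q}) at most $q<1$.
Suppose there are $k$ points in the plane such that every loop of length
$n$ with $B(l)\ne B'(l)$ lies within distance $n$ of one of them. The
weight of a loop depends only on the sites and links it visits. So
$F_n(B')-F_n(B)$ can be computed on a sublattice with at most
$k(2n+1)^2$ sites. Applying (\ref{bound}) there gives
\begin{equation}
\sum_n|F_n(B')-F_n(B)|\le kC_q,\qquad
C_q=4\sum_{n\ge1}\frac{(2n+1)^2q^n}n .
\label{local}
\end{equation}

Let $\Lambda$ be a rectangle, and put an Ising spin on every unit square
which touches $\Lambda$. The four spins around a site receive the weight
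of the tile formed by their domain walls. We take positive constant
weights with $w_1\ge w_2$, $w_3=w_4=b$ and $w_5=\dots=w_8=c$. This
describes nearest neighbor, diagonal and four-spin couplings.

We claim that the model is ordered if
\begin{equation}
w_1-w_2>2b,\qquad w_1+w_2>2\sqrt2\,c .
\label{order}
\end{equation}
By (\ref{real}) these conditions say that $q=\rho(w)<1$. Fix the outer
spins to $+1$. Then $\langle\sigma_p\rangle=Z(B')/Z(1)$, where $B'=-1$
on the links crossed by a horizontal ray from $p$ and $B'=1$ elsewhere.
A loop with $B'(l)\ne1$ winds around $p$, and all $F_n$ are real. Hence
(\ref{local}) gives $\langle\sigma_p\rangle\ge e^{-C_q}$ for all
$\Lambda$ and $p$.

We claim next that, with free boundary conditions, the two-point
function decays exponentially and uniformly in $\Lambda$ if
\begin{equation}
w_1+w_2<2\sqrt2\,c,\qquad b<\sqrt2\,c<w_2+b .
\label{disorder}
\end{equation}
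Expand the weight of each site in products of its four spins, and sum
over the spins. Up to a constant, the result is an 8-vertex model
$\hat Z$ on the rotated square lattice which joins every site to its
four spins. At a spin all eight weights equal 1, so that
$\rho=\alpha:=1+\sqrt2$. At a site the weights are
\[
\hat w_{1,2}=w_1+w_2+2b\pm4c,\qquad
\hat b=w_1+w_2-2b,\qquad \hat c=w_1-w_2 .
\]
By (\ref{real}), the inequality $\alpha\rho(\hat w)<1$ is equivalent to
\[
\hat w_1/\alpha-\alpha\hat w_2>2|\hat b|,\qquad
\hat w_1/\alpha+\alpha\hat w_2>2\sqrt2\,|\hat c| .
\]
With $P=w_1+w_2+2b$ the left sides are $8\sqrt2c-2P$ and $2\sqrt2P-8c$,
and the two inequalities reduce to (\ref{disorder}). Fix $q\in(0,1)$
with $q^2\ge\alpha\rho(\hat w)$.

Let the spins $p,p'$ have graph distance $d\ge4$ in the rotated lattice.
The product $\hat Z(1)\langle\sigma_p\sigma_{p'}\rangle$ is the sum over
configurations which are odd at $p$ and $p'$. Choose links $e$ at $p$
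and $e'$ at $p'$. Join their midpoints by a simple curve $\gamma$ which
avoids the vertices, does not meet $e,e'$ again, and crosses each other
link at most once. Set $B'=0$ on $e$ and $e'$, $B'=-1$ on the crossed
links, and $B'=1$ elsewhere.

Now replace $e$ and $e'$ by one new edge with field $s$, made of
$\gamma$, one half of $e$ and one half of $e'$. At each crossing insert
a vertex with weights $(1,-1,1,1,0,0,0,0)$, which has $\rho=1$. Give the
old links the field $tB'$. This plane graph has the partition function
\[
\hat Z(tB')+s\,Y(t).
\]
In $Y$ the signs of $B'$ cancel those of the crossings. Keeping the half
of $e$ at $p$ produces the configurations odd at $p$ in which $e$ is
empty. Keeping the other half produces those in which $e$ is occupied.
The same holds at $p'$. Thus $Y(1)$, summed over the four choices of
halves, equals $\hat Z(1)\langle\sigma_p\sigma_{p'}\rangle$.

By the last paragraph of Section 4, the partition function has no zero
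for $|t|<1/q$ and $|s|<1/\alpha$. Hence $Y(t)/\hat Z(tB')$ is analytic
and bounded by $\alpha$ for $|t|<1/q$. It vanishes to order at least
$d-2$ at $t=0$, because the ends of the new edge must be connected by
old links. As in other derivations of decay from the absence of zeros
\cite{PL}, the Schwarz lemma now gives
$|Y(1)|\le\alpha q^{d-2}|\hat Z(B')|$. A loop with $B'(l)\ne1$ passes
through an end of $\gamma$ or winds around one. So (\ref{local}) applies
with $k=2$, and
\[
|\langle\sigma_p\sigma_{p'}\rangle|\le4\alpha\,e^{2C_q}\,q^{d-2} .
\]

The regions (\ref{order}) and (\ref{disorder}) are related by the
identity
\[
(w_1+w_2)^2-8c^2=(w_1-w_2)^2-4b^2+4\Delta .
\]
Let $\Delta\ge0$. Then the first condition in (\ref{order}) implies the
second. The first condition in (\ref{disorder}) implies $w_1<w_2+2b$,
and hence $(w_2+b)^2>w_1w_2+b^2\ge2c^2$, which is the last one. If
$\Delta=0$, then $b<\sqrt2c$ holds as well, and the two regions cover
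everything except the critical surface.

For nearest neighbor coupling $K_1\ge0$ and diagonal coupling $K_2$ the
weights are
\[
w_1=1,\qquad w_2=e^{-4K_1},\qquad b=e^{-2K_1-4K_2},\qquad
c=e^{-2K_1-2K_2},
\]
and $\Delta=e^{-4K_1}(1-e^{-4K_2})^2\ge0$. For either sign of $K_2$ we
obtain order when $\sinh2K_1>e^{-4K_2}$, and exponential decay when
$\cosh2K_1<\sqrt2\,e^{-2K_2}<2$. For $K_2\ge0$ the magnetization is
concave in a positive magnetic field \cite{GHS}, so a uniformly bounded
susceptibility excludes spontaneous magnetization. The critical value
$K_c$ of $K_1$ therefore satisfies
\begin{equation}
2e^{-4K_2}-1\ \le\ \sinh^22K_c\ \le\ e^{-8K_2}
\qquad\text{for all }K_2\ge0 .
\label{critical}
\end{equation}
The two sides differ by $(1-e^{-4K_2})^2$. They thus fix both the
Onsager point and the slope $dK_c/dK_2=-\sqrt2$ there. The upper bound
is the curve obtained by using the free fermion critical condition of
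\cite{FW} as an approximation at $\Delta\neq0$. Equation
(\ref{critical}) determines the sign of the error of this approximation
and bounds its size at every $K_2\ge0$.

\end{document}
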